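\documentclass{amsart}
\usepackage{amsfonts,amssymb,latexsym,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\GS}{\mathcal G}

\begin{document}
\title{A group with all subgroups serial and no central series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every odd prime $p$, we construct a finitely generated $p$-group in which every subgroup is serial and some minimal normal subgroup is not central. This settles a question going back to A.~G.~Kurosh and S.~N.~Chernikov.
\end{abstract}
\maketitle

\section{Introduction}
A {\it series} in a group $G$ is a chain of subgroups which contains $1$ and $G$, is closed under unions and intersections, and has $A\lhd B$ whenever $A<B$ are adjacent terms. It is {\it central} if $[B,G]\leq A$ for all such pairs. A subgroup is {\it serial} if it is a term of some series. Following Kurosh and Chernikov \cite{KC}, one calls $G$ an {\it $\widetilde N$-group} if all its subgroups are serial, a {\it $Z$-group} if it has a central series, and a {\it $\overline Z$-group} if all its quotients are $Z$-groups. For finite groups, each of these conditions means nilpotence.

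Locally nilpotent groups lie in all three classes. Yu.~Merzlyakov \cite{Mer} found $\overline Z$-groups with non-abelian free subgroups, and these are not $\widetilde N$-groups. J.~Wilson \cite{Wil} constructed finitely generated infinite $p$-groups lying in both $\widetilde N$ and $\overline Z$. The Grigorchuk and Gupta--Sidki groups also lie in both classes, as follows from \cite{GW,Gar,FL}.

The following question goes back to \cite{KC} and, as far as we know, has remained open: {\it Is every $\widetilde N$-group a $\overline Z$-group, or at least a $Z$-group?} We prove

\begin{theorem}
For every odd prime $p$, there is a $4$-generator $p$-group $G$ in which every subgroup is serial and which has a non-central minimal normal subgroup.
\end{theorem}

A minimal normal subgroup of a $Z$-group embeds in a factor of a central series, and so is central. Hence both forms of the question have a negative answer. It also follows that the class $\widetilde N$ is not closed under direct products (remark \ref{square}).

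We first build a residually finite $p$-group $\Delta$ which has a non-trivial simple module. It also has two permutation modules $\Omega,\Omega'$ whose simple subquotients are all trivial, although $\Omega\otimes\Omega'$ is free. The group $G$ is an extension of a group of class two by $\Delta$, with commutators given by a map defined on $\Omega\otimes\Omega'$. Freeness lets us choose this map so that the simple module lies in every infinite finitely generated subgroup of $G$.

The main outside ingredient is the description of finitely generated subgroups of the Gupta--Sidki groups in \cite{FL,FGLN}. Some ideas are also borrowed. Prescribing commutators in a normal subgroup of class two goes back to P.~Hall \cite{Hall}. Subgroups of infinite index are made finite one after another, by a different method, in \cite{EJ}. Our simple module comes from a transcendental element of a group algebra, as in \cite{Sid}, combined with a tensor product argument in the spirit of \cite{Law}.

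\section{Proof of theorem 1}
Groups act on the left, modules are taken over $\Fp$, and $\varepsilon$ denotes the augmentation of a group algebra. We work with the following condition on a group:
\begin{equation}\label{N}
\text{if } Y\leq X \text{ are finitely generated subgroups and } X=Y[X,X], \text{ then } X=Y.
\end{equation}
Finite $p$-groups satisfy (\ref{N}).

Every group satisfying (\ref{N}) is an $\widetilde N$-group. Indeed, suppose that $A$ is a maximal subgroup of a subgroup $B$ and is not normal in it. Take $g\in B\setminus A$. Then $B=\langle A,g\rangle=A[B,B]$. Hence there is a finitely generated $Y\leq A$ such that $g\in Y[X,X]$ for $X=\langle Y,g\rangle$, contrary to (\ref{N}). Thus maximal subgroups of subgroups are normal, and any maximal chain of subgroups through a given subgroup is a series.

Call a module {\it radical} if all its simple subquotients are trivial. This property is preserved by submodules, quotients, extensions and direct sums.

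\begin{lemma}\label{rad}
Let $X$ be a $p$-group and $M$ an $X$-module.

{\rm (a)} $M$ is radical if and only if $v\in\Fp[X]uv$ for all $v\in M$ and all $u\in\Fp[X]$ with $\varepsilon(u)=1$.

{\rm (b)} If $M$ is radical over a subgroup of finite index, then it is radical over $X$.

{\rm (c)} If $X$ satisfies {\rm (\ref{N})} and $M$ is radical over every finitely generated subgroup of $X$, then $M\rtimes X$ satisfies {\rm (\ref{N})}.
\end{lemma}
\begin{proof}
(a) If $\Fp[X]v/\Fp[X]uv\neq0$, it has a simple quotient. There $u$ kills a non-zero vector, so this quotient is non-trivial. Conversely, let $M_1/M_2$ be a non-trivial simple subquotient and $v\in M_1\setminus M_2$. The augmentation ideal applied to $v$ gives all of $M_1/M_2$. So $uv\in M_2$ for some $u$ with $\varepsilon(u)=1$, and $v\notin\Fp[X]uv$.

(b) Let $X_0$ be the subgroup. A simple $X$-subquotient is finitely generated over $X_0$, so it has a simple $X_0$-quotient, which is trivial. Therefore it embeds in the coinduced module $\Fp[X/X_0]$. A finite simple module of a $p$-group is trivial.

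(c) Let $Y_1\leq X_1\leq M\rtimes X$ be finitely generated, with $X_1=Y_1[X_1,X_1]$. They have the same image $X_2$ in $X$. Hence $X_1/(Y_1\cap M)=C\rtimes X_2$, where $C=(X_1\cap M)/(Y_1\cap M)$ is a finitely generated radical $X_2$-module and the complement is the image of $Y_1$. If $C\neq0$, it maps onto the trivial module $\Fp$. This gives an epimorphism $X_1\to\Fp$ killing $Y_1$, which is impossible.
\end{proof}

\medskip\noindent{\it Patterns.}
Put $D=\langle a,t\ |\ a^p=t^p=1\rangle$. A {\it pattern} is a finite transitive $D$-set $P$, on which $D$ acts through a $p$-group, with a labelling $\lambda:P\to\{1,a,a^{-1},t\}$. We require that points with label $\neq1$ are fixed by $t$, that exactly one point $z_P$ has label $t$, and that some point has label $a^{\pm1}$. For a $D$-set $E$, make $P\times E$ a $D$-set by
$$
a(z,x)=(az,x),\qquad t(z,x)=(tz,\lambda(z)x).
$$
Then $g(z,x)=(gz,g|_zx)$ for elements $g|_z\in D$ independent of $E$, the {\it sections} of $g$.

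If $P'$ is another pattern, give $(z_P,z')\in P\times P'$ the label of $z'$, and give all other points the label $1$. This defines a pattern $PP'$, called an {\it extension} of $P$. (It is transitive because one can move between any two points of $P$ without applying $t$ at a fixed point.) We have $(PP')\times E=P\times(P'\times E)$.

Let $\Pi$ be the pattern $\mathbb Z/p$ with $az=z+1$ and $tz=z$, where the points $0,1,2$ have labels $t,a,a^{-1}$ and all others have label $1$. On
$$
\partial=\varprojlim\Pi^n=(\mathbb Z/p)^{\mathbb N}
$$
the group $D$ induces the Gupta--Sidki group $\GS$. A {\it cylinder} of level $n$ is a fibre of $\partial\to\Pi^n$; we identify it with $\partial$. We use four known facts.

\begin{itemize}
\item[(G1)] $\GS$ is an infinite $p$-group. It has a subgroup $K_0$ of finite index such that every transformation acting as an element of $K_0$ on a cylinder, and trivially elsewhere, lies in $\GS$ (\cite{GuS}; see \cite[Section 2]{FGLN}).
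\item[(G2)] Finitely generated subgroups of $\GS$ are closed in the profinite topology (\cite{Gar} for $p=3$, \cite{FL} in general).
\item[(G3)] Every finitely generated subgroup of $\GS$ has a subgroup of finite index $X_1\times\dots\times X_m$, $m\geq0$, of the following form. The $X_i$ are supported on pairwise disjoint sets. Each of these sets is a finite disjoint union of $X_i$-invariant cylinders, and on each such cylinder $X_i$ acts faithfully, as a subgroup of finite index in $\GS$ \cite[Theorem 1.1]{FGLN}.
\item[(G4)] Every isomorphism between subgroups of finite index in $\GS$ is induced by a homeomorphism of $\partial$.
\end{itemize}

For $K$ of finite index in $\GS$ and a cylinder $c$, let $K_c$ consist of the elements of $K$ supported on $c$. By (G1), $K_c$ acts on $c$ as a subgroup of finite index in $\GS$, and the product of the $K_c$ over one level has finite index in $K$. Since $\GS$ is transitive on each level, the closures of the $K_c$-orbits in $c$ are open. This is the hypothesis of Rubin's theorem \cite[Corollary 3.5]{Rub} (see also \cite{BEM}), of which (G4) is a special case.

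\begin{lemma}\label{GS}
Let $W$ be a $p$-group of permutations of a finite set $E$, and let $X$ be a finitely generated subgroup of $\GS^E\rtimes W$, acting on $E\times\partial$. Then

{\rm (a)} $X$ satisfies {\rm (\ref{N})};

{\rm (b)} $X$ has a subgroup of finite index in which all non-trivial conjugacy classes are infinite;

{\rm (c)} the $X$-module $\Fp[(E\times\partial)^n]$ is radical for every $n$.
\end{lemma}
\begin{proof}
Identify $E\times\partial$ with a union of cylinders of one level. Then $X\cap K_0^E$, which has finite index in $X$, becomes a subgroup of $\GS$. Property (G2) passes to subgroups and to finite extensions. So distinct finitely generated subgroups of $X$ have distinct images in some finite quotient, which is a $p$-group. This gives (a).

For (b) and (c), lemma \ref{rad}(b) allows us to assume that $X=X_1\times\dots\times X_m$ is as in (G3). Let $K$ have finite index in $\GS$. A non-trivial element of $K$ moves some cylinder $c$ off itself, and so commutes with no non-trivial element of the infinite group $K_c$. This gives (b).

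We claim that, if $V$ is a $K$-orbit in $\partial$ and $M$ is a radical module over a $p$-group $K'$, then $\Fp[V]\otimes M$ is radical over $K\times K'$. Put $\Lambda=\Fp[K\times K']$, take $u,v$ as in lemma \ref{rad}(a), and write
$$
uv=\sum_{x\in A}x\otimes m_x
$$
with $A\subset V$ finite. Let $M_0$ be the submodule generated by the $m_x$. If $V_k$ is the image of $V$ in $\Pi^k$, then $\Fp[V_k]\otimes M/M_0$ is radical, being filtered by copies of $M/M_0$. In this module $uv$ vanishes, hence so does $v$. As $k$ is arbitrary, $v\in\Fp[V]\otimes M_0$.

The module $C=(\Fp[V]\otimes M_0)/\Lambda uv$ is generated by the images of the $x\otimes m_x$. Such an image is fixed by the stabilizer of $x$ in $K$. Since $uv=0$ in $C$, it is also fixed by the pointwise stabilizer of $A\setminus\{x\}$. These two groups generate a subgroup $K(x)$ of finite index, because it contains all $K_c$ of a level separating the points of $A$. Hence $C$ is a quotient of the radical module $\bigoplus_x\Fp[K/K(x)]\otimes\Fp[K']m_x$. Again $uv=0$ in $C$ implies $v=0$ in $C$, which proves the claim.

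Now consider an $X$-orbit in $\partial^n$. By (G3) and (G4), we can identify each $X_i$ with a subgroup of finite index in $\GS$ so that the orbit becomes $\prod_iX_i\xi_i$, where $\xi_i$ is a tuple of distinct points of $\partial$. Choose a level which separates the entries of each $\xi_i$. It then separates the entries of every tuple in $X_i\xi_i$. The group $\prod_{i,c}(X_i)_c$, with $c$ running over this level, has finite index in $X$. Each of its orbits in $\prod_iX_i\xi_i$ is a product in which the factor $(X_i)_c$ contributes either a point or one orbit in $c$. Repeated use of the claim, followed by lemma \ref{rad}(b), proves (c).
\end{proof}

A {\it path} in a $D$-set is a sequence of steps $x\mapsto sx$, each marked by a letter $s\in\{a^i,t^i: 0<i<p\}$. For a pattern $P$, let $r(P)$ be the distance from $z_P$ to the set of points with label $a^{\pm1}$. Put
$$
\nu(P)=\sum_z n_z^2,
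$$
where $z$ runs over the points with label $a^{\pm1}$ at distance $r(P)$ from $z_P$, and $n_z$ is the number of shortest paths from $z_P$ to $z$. Call $P$ {\it good} if $p\nmid\nu(P)$. The pattern $\Pi$ is good, since $\nu(\Pi)=2$.

\begin{lemma}\label{good}
Let $P$ be a good pattern.

{\rm (a)} $P\Pi$ is good, and $r(PP')>r(P)$ for every pattern $P'$.

{\rm (b)} Let $Y_1,\dots,Y_k\leq D$ be finitely generated subgroups, each having a finite orbit in $\partial$. Then there is a pattern $P'$ such that $PP'$ is good and $y|_z\in\langle a\rangle\cup\langle t\rangle$ for all $z\in P'$ and $y\in\bigcup_iY_i$.
\end{lemma}
\begin{proof}
Put $r=r(P)$ and $\nu=\nu(P)$. Cut a shortest path from $(z_P,x)$ to $(z_P,x')$ in $P\times E$ at its visits to $\{z_P\}\times E$. A piece either is a single $t^i$-step, or moves the second coordinate by a power of $a$. A piece of the second kind makes a $t^i$-step over a point with label $a^{\pm1}$, so its length is at least $2r+1$. For each non-trivial move by a power of $a$, there are exactly $\nu$ pieces of that length.

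Accordingly, give $t^i$-steps in $E$ weight $1$ and $a^i$-steps weight $2r+1$. The distance from $(z_P,x)$ to $(z_P,x')$ is the least weight of a path from $x$ to $x'$. The number of shortest paths is
\begin{equation}\label{count}
\sum_\gamma\nu^{k(\gamma)},
\end{equation}
where $\gamma$ runs over the paths of least weight and $k(\gamma)$ is the number of $a^i$-steps in $\gamma$. This gives $r(PP')\geq2r+1$ and $\nu(P\Pi)=2\nu^2$, proving (a).

For (b), choose $d$ and $b$ so that each $Y_i$ has $d$ generators and an orbit of size at most $b$ in $\partial$. Write these generators and their inverses as positive words in $a,t$. Let $T$ be the set of all suffixes of these words, including the empty one.

Let $U$ consist of the elements of $[D,D]$ acting trivially on $\Pi^n$, and put $q=[D:U]\geq p^n$. Since $D$ is transitive on $\Pi^n$, we have $q_i:=[Y_iU:U]\leq bq/p^n$. The group $Y_i\cap U$ has at most $dq_i$ generators. So the image of $Y_i$ in the finite $p$-group $W=D/U^p[U,U]$ has order at most $p^{(d+1)q_i}$.

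On the other hand, $U$ is free of rank $1+q(1-2/p)>q/3$. As $(t-1)^p=0$ on $U/U^p[U,U]$, the subspace fixed by $t$ has dimension at least $q/(3p)$. Hence $t$ has at least $p^{q/(3p)}$ fixed points in $E=W/\langle t\rangle$. For large $n$, this exceeds $k|T|^2p^{(d+1)bq/p^n}$. We can then choose $t$-fixed points $x_t,x_a\in E$ with
\begin{equation}\label{far}
x_a\notin TY_iT^{-1}x_t\quad\text{for all } i.
\end{equation}

Let $\mathcal B(E)$ be the bipartite graph whose vertices are the $\langle a\rangle$-orbits and the $\langle t\rangle$-orbits, and whose edges are the points of $E$. Its fundamental group is free, so it has connected normal coverings of $p$-power degree and arbitrarily large girth. Such a covering is $\mathcal B(P')$ for a transitive $D$-set $P'$ on which $D$ acts through a $p$-group. The map $P'\to E$ is injective on $\langle a\rangle$-orbits and on $\langle t\rangle$-orbits.

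Lift a path of length at most $|E|$ from $x_t$ to $x_a$. Its ends $z_t,z_a\in P'$ are fixed by $t$. Label them by $t$ and $a$, and label all other points by $1$. A path of least weight from $z_t$ to $z_a$ has at most $(2r+1)|E|$ steps. None of them is stationary, and they alternate in type. It therefore corresponds to a path of bounded length without backtracking in $\mathcal B(P')$, and is unique if the girth is large. By (\ref{count}), $\nu(PP')$ is then a power of $\nu$.

Finally, for $y\in Y_i$ and $z\in P'$, the section $y|_z$ is a product of labels of points of $TY_iz$. By (\ref{far}), this set does not contain both $z_t$ and $z_a$.
\end{proof}

\medskip\noindent{\it States.}
Let $F$ be the free group of rank $4$, with its natural map onto $D\times D$. For a $D$-set $E$, the group $F$ acts on $2E:=E\sqcup E$, each factor $D$ acting on its own copy. For a pattern $P$, let $U_P$ be the kernel of the action on $2P$. Let $R_P$ be the kernel of the action on $2(P\times D)$; it consists of the elements of $U_P$ with trivial sections. If $P_1$ extends $P$, then
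$$
R_P\leq R_{P_1}\leq U_{P_1}\leq U_P.
$$
Let $\Delta_P$ be the group induced by $F$ on $2P\times\partial$. It is a residually finite $p$-group, and lemma \ref{GS} applies to its finitely generated subgroups. Moreover,
\begin{equation}\label{ker}
\ker(F\to\Delta_P)=\bigcap_kU_{P\Pi^k}=\bigcup_kR_{P\Pi^k}.
\end{equation}
For the last equality, note that an element of $D$ of syllable length $l$ has sections of length at most $(l+1)/2$ at the points of $\Pi$. So its sections at $\Pi^k$ lie in $\langle a\rangle\cup\langle t\rangle$ for large $k$, and $\langle a\rangle$, $\langle t\rangle$ act faithfully on $\partial$.

A {\it state} is a triple $(P,\Sigma,\Sigma')$, where $P$ is a good pattern and $\Sigma,\Sigma'\leq F$ are finitely generated subgroups such that
\begin{equation}\label{state}
\text{if } h\in\Sigma \text{ and } h'\in\Sigma' \text{ are conjugate in } F/U_P, \text{ then } h,h'\in R_P.
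\end{equation}
In particular, $\Sigma$ and $\Sigma'$ have finite images in $\Delta_P$. A state $(P_1,\Sigma_1,\Sigma_1')$ {\it refines} $(P,\Sigma,\Sigma')$ if $P_1$ extends $P$ and
$$
\Sigma\leq\Sigma_1\leq\Sigma U_P,\qquad \Sigma'\leq\Sigma'_1\leq\Sigma'U_P.
$$
This relation is transitive. For example, $(P\Pi^k,\Sigma,\Sigma')$ is a refinement for every $k\geq1$.

\begin{lemma}\label{step1}
Let $X\leq F$ be finitely generated, $u\in\Fp[X]$ with $\varepsilon(u)=1$, and $v\in\Fp[F\times F]$. Every state has a refinement $(P_1,\Sigma_1,\Sigma_1')$ such that $v\in\Fp[X]uv$ holds in $\Fp[(F/\Sigma_1)^2]$, with the diagonal action.
\end{lemma}
\begin{proof}
Let $(P,\Sigma,\Sigma')$ be the state. Choose a finite $\Sigma$-invariant set $O\subset2P\times\partial$ which meets $\{z\}\times\partial$ for every $z\in 2P$. Put
$$
L=\{g\in\Sigma U_P:\ gO=O\}.
$$
This group contains $\Sigma$ and the pointwise stabilizer of $O$. Hence $\Fp[(F/L)^2]$ is a subquotient of $\Fp[(2P\times\partial)^{2|O|}]$. By lemmas \ref{GS}(c) and \ref{rad}(a), $v=\beta uv$ in this module for some $\beta\in\Fp[X]$. The equality depends on finitely many coincidences of cosets. So it holds in $\Fp[(F/\Sigma_1)^2]$ for some finitely generated $\Sigma_1$ with $\Sigma\leq\Sigma_1\leq L$.

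For $z\in2P$, the sections at $z$ of the elements of $\Sigma_1\cap U_P$ form a finitely generated subgroup of $D$ with a finite orbit in $\partial$. Apply lemma \ref{good}(b) to these subgroups to get $P'$. There are only finitely many possibilities for the sections of an element of $\Sigma_1\cap U_P$ at the points of $2PP'$. Hence $\Sigma_1$ has finite image in $\Delta_{PP'}$, and the kernel of $\Sigma_1\to\Delta_{PP'}$ is finitely generated. By (\ref{ker}), $\Sigma_1\cap U_{P_1}\leq R_{P_1}$ for $P_1=PP'\Pi^k$ with $k$ large.

Put $\Sigma'_1=\Sigma'$. Suppose that $h\in\Sigma_1$ and $h'\in\Sigma'$ are conjugate in $F/U_{P_1}$. Since $h\in\Sigma U_P$, condition (\ref{state}) gives $h'\in R_P\leq R_{P_1}$. Then $h\in\Sigma_1\cap U_{P_1}\leq R_{P_1}$. So $(P_1,\Sigma_1,\Sigma'_1)$ is a state.
\end{proof}

For subgroups $B,B'\leq F$, put $V=F/B$ and $V'=F/B'$, with base points $o,o'$. Define $\chi:F\to\Fp[V^2]$ by $\chi(x)=(o,xo)$ for the free generators $x$, and
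$$
\chi(gh)=\chi(g)+g\chi(h).
$$
The linear map $(x,x')\mapsto x'-x$ sends $\chi(g)$ to $go-o$. Define $\chi'$ for $V'$ in the same way, and put
$$
\kappa(w_1,w_2)=\chi(w_1)\otimes\chi'(w_2)-\chi(w_2)\otimes\chi'(w_1).
$$
Let $\bar\kappa(w_1,w_2)$ be the image of this element in the coinvariants, that is, in the vector space with basis the $F$-orbits on $V^2\times V'^2$. All these maps are compatible with enlarging $B$ and $B'$.

\begin{lemma}\label{step2}
Let $(P,\Sigma,\Sigma')$ be a state, let $n\geq1$, and let $Y\leq F$ be finitely generated with infinite image in $\Delta_P$. If $P_1=P\Pi^k$ with $k$ large, then for $B=\Sigma U_{P_1}$ and $B'=\Sigma'U_{P_1}$ the vectors $\bar\kappa(w_1,w_2)$, with $w_1,w_2\in Y\cap R_{P_1}$, span a space of dimension at least $n$.
\end{lemma}
\begin{proof}
Bars over subgroups denote images in $\Delta_P$. We first work with $V=\Delta_P/\bar\Sigma$ and $V'=\Delta_P/\bar\Sigma'$, where point stabilizers are finite. By lemma \ref{GS}(b), we may assume that all non-trivial conjugacy classes of $\bar Y$ are infinite. Let $C$ be the group of elements of $\Delta_P$ which centralize a subgroup of finite index in $\bar Y$. Then $C\bar Y=C\rtimes\bar Y$.

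The points $o,o'$ and the points occurring in $\chi(y),\chi'(y)$, for $y\in Y$, lie in finitely many $C\bar Y$-orbits. Let $V_0\subset V\sqcup V'$ be the union of these orbits. The stabilizers in $C\bar Y$ of points of $V_0$ project to finitely many conjugacy classes of finite subgroups of $\bar Y$. Some normal subgroup of finite index in $\bar Y$ meets all of them trivially. Take an element $s$ of order $p$ in that subgroup. Then $\langle s\rangle$ acts freely on the set of $C$-orbits in $V_0$. So there is a $C$-invariant function $h:V_0\to\Fp$ with $h(sx)=h(x)+1$.

Put $f(x,x')=h(x')$ if $x,x'\in V_0$ and $h(x)=0$, put $f(x,x')=0$ otherwise, and extend $f$ linearly. Then $f$ is $C$-invariant, and
$$
\sum_{i=0}^{p-1}f(s^ix,s^ix')=h(x')-h(x),\qquad x,x'\in V_0.
$$
Lift $s$ to $y\in Y$, and put $w=y^p$, $m=\chi(w)$, $m'=\chi'(w)$. Since $m=\sum_is^i\chi(y)$, we get $f(m)=h(so)-h(o)=1$. Likewise $f(m')=1$. For $g\in\bar Y$, the $C$-invariant functional $f\otimes(f\circ g^{-1})$ takes the value $1$ on $m\otimes gm'$. Hence $m\otimes gm'$ has non-zero coefficient sum over some $C$-orbit.

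Let $T$ be the finite set of elements of $\Delta_P$ which send some member of $\operatorname{supp}m$ into $\operatorname{supp}m$, or some member of $\operatorname{supp}m'$ into $\operatorname{supp}m'$. Choose $U\lhd\Delta_P$ of finite index such that $T$ injects into $\Delta_P/U$. A group is never a finite union of cosets of subgroups of infinite index \cite{Neu}. So there are infinitely many $g\in\bar Y\cap U$, $g\neq1$, commuting with no element of $T\setminus C$. For such a $g$, with lift $\tilde g\in Y$, we have
$$
\kappa(w,\tilde gw\tilde g^{-1})=m\otimes gm'-gm\otimes m'.
$$

Let $e_1,e_2\in\operatorname{supp}m$, $e'_1,e'_2\in\operatorname{supp}m'$ and $\gamma\in\Delta_P$. If $\gamma(e_1,ge_1')=(e_2,ge_2')$, then $\gamma$ and $g^{-1}\gamma g$ lie in $T$ and agree modulo $U$. They are therefore equal, and $\gamma\in C$. If $\gamma(e_1,ge_1')=(ge_2,e_2')$, then in the same way $g^{-1}\gamma=\gamma g$. This is impossible, since $\gamma$ and $g\neq1$ have odd order.

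It follows that $\bar\kappa(w,\tilde gw\tilde g^{-1})$ has a non-zero coefficient at the orbit of some pair $(e_1,ge_1')$. As stabilizers are finite, a given orbit contains such a pair for only finitely many $g$. Hence these vectors span a space of infinite dimension. Choose $n$ independent ones.

By (\ref{ker}), $w$ and its conjugates lie in $R_{P\Pi^k}$ for large $k$. It remains to see that the finitely many orbits involved stay distinct modulo $U_{P\Pi^k}$ for large $k$. Represent each by a quadruple with first entry $o$. If two of these are equivalent for all $k$, then one element of the finite group $\bar\Sigma$ carries the first to the second modulo every $U_{P\Pi^k}$. By (\ref{ker}) and the finiteness of stabilizers, it does so exactly, and the two orbits coincide.
\end{proof}

\medskip\noindent{\it The group $\Delta$.}
Consider the following countable list of requirements on a state $(P,\Sigma,\Sigma')$.
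\begin{itemize}
\item[(i)] For $g\in F$: some power $g^{p^j}$ lies in $R_P$.
\item[(ii)] For finitely generated $Y\leq X\leq F$ with $X=Y[X,X]$: $X\leq YR_P$.
\item[(iii)] For $X,u,v$ as in lemma \ref{step1}: $v\in\Fp[X]uv$ holds in $\Fp[(F/\Sigma)^2]$ and in $\Fp[(F/\Sigma')^2]$.
\item[(iv)] For finitely generated $Y\leq F$ and $n\geq1$: either $Y$ has finite image in $F/R_P$, or the vectors $\bar\kappa(w_1,w_2)$ with $w_i\in Y\cap R_P$, taken for $\Sigma U_P$ and $\Sigma'U_P$, span a space of dimension at least $n$.
\end{itemize}
Every state has a refinement meeting any given requirement. For (i), (ii) and (iv), pass to $P\Pi^k$ and use (\ref{ker}) with lemmas \ref{GS}(a) and \ref{step2}. For (iii), apply lemma \ref{step1} twice, exchanging the roles of $\Sigma$ and $\Sigma'$. Starting from $(\Pi,1,1)$, choose successive refinements $(P_j,\Sigma_j,\Sigma_j')$ so that each requirement is met at some stage.

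Put $\Delta=F/\bigcap_jU_{P_j}$. Every $R_{P_j}$ dies in $\Delta$. Let $H,H'$ be the images of $\bigcup_j\Sigma_j$ and $\bigcup_j\Sigma_j'$ in $\Delta$, and put
$$
\Lambda=\Fp[\Delta],\qquad\Omega=\Fp[(\Delta/H)^2],\qquad\Omega'=\Fp[(\Delta/H')^2].
$$
From now on, $\chi,\chi',\kappa,\bar\kappa$ refer to $\Delta/H$ and $\Delta/H'$. We record four properties.

\smallskip
(A) {\it $\Delta$ is a residually finite $p$-group, and $(\Omega\oplus\Omega')\rtimes\Delta$ satisfies {\rm (\ref{N})}.}
The first assertion follows from the definition and (i). Let $\bar Y\leq\bar X\leq\Delta$ be finitely generated with $\bar X=\bar Y[\bar X,\bar X]$. Take $X=\langle x_1,\dots,x_k\rangle\leq F$ mapping onto $\bar X$, and $c_i\in[X,X]$ such that $x_ic_i$ maps into $\bar Y$. Requirement (ii) for $Y=\langle x_1c_1,\dots,x_kc_k\rangle$ gives $\bar X=\bar Y$. So $\Delta$ satisfies (\ref{N}). Now apply (iii) and lemma \ref{rad}(a),(c).

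\smallskip
(B) {\it $\Omega\otimes\Omega'$ is a free $\Lambda$-module, with a basis of orbit representatives.}
By (\ref{state}), $H$ meets every conjugate of $H'$ trivially. So $\Delta$ acts freely on $(\Delta/H)^2\times(\Delta/H')^2$.

\smallskip
(C) {\it If $Y\leq F$ is finitely generated with infinite image in $\Delta$, then the vectors $\bar\kappa(w_1,w_2)$, with $w_i\in\ker(Y\to\Delta)$, span a space of infinite dimension.}
This follows from (iv), since the preimages of $H$ and $H'$ lie in $\Sigma_jU_{P_j}$ and $\Sigma'_jU_{P_j}$ for every $j$.

\smallskip
(D) {\it $\Delta$ has a non-trivial simple module $S$.}
We have $\Delta=\Gamma\times\Gamma$, where $\Gamma$ is the group induced by $D$ on $\bigsqcup_jP_j$. Consider $\alpha_0=\sum_{i=1}^{p-1}(a^i+t^i)\in\Fp[\Gamma]$, and put $r=r(P_j)$. Since $P_j$ is good, some point $z$ at distance $r$ from $z_{P_j}$ has $p\nmid n_z$. It occurs in $\alpha_0^rz_{P_j}$, but not in $\alpha_0^iz_{P_j}$ for $i<r$. So no non-zero polynomial of degree at most $r$ vanishes at $\alpha_0$. By lemma \ref{good}(a), $r(P_j)\to\infty$. Thus $\alpha=\alpha_0+2$ is transcendental over $\Fp$, and $\varepsilon(\alpha)=0$.

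Put $u=1-\alpha\otimes\alpha\in\Lambda=\Fp[\Gamma]\otimes\Fp[\Gamma]$. If $\beta u=1$, then
$$
\beta-\beta(\alpha^n\otimes\alpha^n)=\sum_{i=0}^{n-1}\alpha^i\otimes\alpha^i,\qquad n\geq1.
$$
The tensor rank of the left side is at most twice that of $\beta$, while the right side has rank $n$. This is absurd, so $u$ lies in a maximal left ideal $J$. The simple module $S=\Lambda/J$ is non-trivial, since $\varepsilon(u)=1$ and $u$ kills its generator.

\medskip\noindent{\it The group $G$.}
Put $N=\Omega\otimes\Omega'$. Make $\mathcal N=\Omega\times\Omega'\times N$ a $p$-group of class two by
$$
(m_1,m_1',n_1)(m_2,m_2',n_2)=(m_1+m_2,\ m_1'+m_2',\ n_1+n_2+m_1\otimes m_2').
$$
The subgroup $N$ is central in $\mathcal N$, and $\Delta$ acts on $\mathcal N$ coordinatewise. Define $\rho:F\to\mathcal N\rtimes\Delta$ on the free generators by $\rho(x)=(\chi(x),\chi'(x),0)\cdot\bar x$, where $\bar x$ is the image of $x$ in $\Delta$. The first two coordinates of $\rho(g)$ are then $\chi(g),\chi'(g)$ for all $g\in F$. Hence
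\begin{equation}\label{comm}
\rho([w_1,w_2])=\kappa(w_1,w_2)\in N\quad\text{for } w_1,w_2\in\ker(F\to\Delta).
\end{equation}

For $Y\leq F$, put $N_Y=\rho(Y)\cap N$. Call $Y$ {\it large} if it is finitely generated and has infinite image in $\Delta$. Fix a basis of $N$ as in (B). By (C) and (\ref{comm}), for every large $Y$ there are infinitely many basis elements $b$ such that some member of $N_Y$ has a $b$-coordinate of non-zero augmentation.

Embed $S$ in an injective $\Lambda$-module $I$. An element $\mu\in\Lambda$ with $\varepsilon(\mu)\neq0$ is invertible in the group algebra of every finite quotient of $\Delta$. By residual finiteness it is not a zero divisor in $\Lambda$, and therefore $\mu I=I$.

We now construct a module homomorphism $\phi:N\to I$ such that
\begin{equation}\label{onto}
S\subseteq\phi(N_F)=\phi(N_Y)\quad\text{for every large } Y.
\end{equation}
Enumerate the countably many pairs $(Y,x)$ with $Y$ large and $x\in S\sqcup N_F$. We treat them in turn, so that at each stage $\phi$ is defined on finitely many basis elements.

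Given $(Y,x)$ with $x\in S$, put $x^*=x$. If instead $x\in N_F$, set $\phi=0$ on those basis elements in the support of $x$ where it is still undefined, and put $x^*=\phi(x)$. Choose $y\in N_Y$ and a basis element $b$, not yet used, such that the $b$-coordinate $\mu$ of $y$ has $\varepsilon(\mu)\neq0$. Set $\phi=0$ on the other unused basis elements in the support of $y$. Since $\mu I=I$, we can choose $\phi(b)$ so that $\phi(y)=x^*$. At the end, send any remaining basis elements to $0$. This gives (\ref{onto}).

The subgroup $N_F\cap\ker\phi$ is a submodule of $N$, so it is normal in $\rho(F)$. Define
$$
G=\rho(F)/(N_F\cap\ker\phi).
$$
This is a $4$-generator $p$-group. It has the normal subgroup $A=\phi(N_F)$, on which conjugation is given by the action of $\Delta$. By (D) and (\ref{onto}), $S\subseteq A$ is a non-central minimal normal subgroup of $G$.

It remains to check (\ref{N}). Let $Y\leq X\leq G$ be finitely generated with $X=Y[X,X]$. The group $G/A$ embeds in $(\Omega\oplus\Omega')\rtimes\Delta$, so $XA=YA$ by (A). The kernel of $G\to\Delta$ is a nilpotent $p$-group, hence locally finite. So if $X$ has finite image in $\Delta$, then $X$ is a finite $p$-group and $X=Y$. Otherwise $Y$ is the image of a large subgroup of $F$. Then $A\leq Y$ by (\ref{onto}), and again $X=Y$. Hence every subgroup of $G$ is serial, and theorem 1 is proved.

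\begin{remark}\label{square}
The group $G\times G$ is not an $\widetilde N$-group.
\end{remark}

Consider the subgroup $B=\{(sg,g): s\in S,\ g\in G\}$. The subgroups between the diagonal and $B$ correspond to the normal subgroups of $G$ contained in $S$. So the diagonal is maximal in $B$. It is not normal in $B$, since $S$ is not central. It is therefore not serial in $B$, and hence not serial in $G\times G$.

\begin{remark}
Every countable $\Fp[\Delta]$-module occurs as a normal subgroup of a $4$-generator $\widetilde N$-group which maps onto $\Delta$, with conjugation inducing the given action.
\end{remark}

Indeed, the construction of $\phi$ and the verification of (\ref{N}) used only that $S$ is countable.

\end{document}
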